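\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\oby}{\otimes}

\title{\bf A Short Proof of the Quantum Bundle Description of Quantum Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of \'O Buachalla's description of the Heckenberger--Kolb calculus on
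$\bC_q[\bC P^{N-1}]$ by quantum principal bundles. We identify his quotient of the bicovariant
calculus on $\bC_q[SU_N]$ with the first row and column of a product of two triangular matrices.
Its module and comodule structures can then be read from the shapes of these matrices. Taking
coinvariants gives the framings. Finally, the upper left entry gives both the principal bundle
condition and the strong connection, for the quantum group and the quantum sphere at once.
\end{abstract}

\section{Introduction}

Heckenberger and Kolb \cite{HK} proved that quantum projective space carries just two irreducible
finite-dimensional covariant first-order calculi. Their direct sum, the \emph{Heckenberger--Kolb
calculus}, deforms the complexified one-forms of $\bC P^{N-1}$. For $N=2$ it had been described in
the language of quantum principal bundles \cite{BM,Maj}, and in \cite{OB} \'O Buachalla found such a
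description for every $N$. He obtained the calculus by restriction from a $(2N-1)$-dimensional
quotient of the bicovariant calculus on $\bC_q[SU_N]$. He showed that this quotient makes
$\bC_q[SU_N]$ and $\bC_q[S^{2N-1}]$ into quantum principal bundles over $\bC_q[\bC P^{N-1}]$, and he
constructed a framing and compatible strong connections. We state these results together as
Theorem \ref{main}.

The proof in \cite{OB} rests on evaluating the quantum Killing form on monomials of degree up to
three, through sums of products of as many as six $R$-matrices. Covariance of the quotient is checked
element by element, the sphere needs an analysis of its own, and the framings come from a general
theorem of Majid. Carotenuto, Mrozinski and \'O Buachalla \cite{CMO} extended the construction to the
quantum Grassmannians, by developing a theory of principal pairs and showing that a universal
connection descends to the quotient. A simpler bundle was later used in \cite{CDO} for all
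irreducible quantum flag manifolds. It carries a different calculus, whose connection is the zero
map, and so it does not give the theorem considered here.

Our aim is to prove the whole theorem, for the original calculi and connections, from three
observations. First, the quantum Killing representation is the convolution of a lower and an upper
triangular matrix of functionals, and the quotient consists of forgetting its lower right block. The
required submodules then come from triangularity, and the required subcomodules from the fact that
$U_{N-1}$ is block diagonal. Second, the forms on the sphere and on projective space are exactly the
coinvariants of explicit free modules. This is the framing, and it also transfers the splitting into
vertical and horizontal forms from the group to the sphere. Third, the upper left entry is a
character of the fibre. This gives one formula, (\ref{Piver}), from which both bundle structures
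follow, and the projection appearing in it is the strong connection.

The tools are not new. The triangular functionals are those of \cite{RTF}, from which Jur\v{c}o
\cite{Jur} built the bicovariant calculus. The closest precedent for our first observation is the work
of Schm\"udgen \cite{Sch}, who used one row and one column of them, and their triangularity, to
construct $(2N-1)$-dimensional calculi and restrict these to quantum spheres. Lemma \ref{galois} is an
easy case of a theorem of Schneider \cite{Schn}, and the passage to coinvariants is an easy case of
Takeuchi's equivalence \cite{Tak}; we prove the little that we need. Cosemisimplicity is used to
construct universal strong connections in \cite{DKOSS}. Beyond textbook material, we quote only the
generators of the quantum sphere \cite{VS}, and the classification \cite{HK} by which the
Heckenberger--Kolb calculus is defined. Both are also quoted in \cite{OB}, and no result of \cite{OB}
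is assumed.

\bigskip

Section 2 contains the general definitions. In Section 3 we introduce the quantum spaces and state the
theorem. Section 4 treats the quotient calculus, and contains the only computation in the proof. The
bundles, the framings and the connections are then obtained in Sections 5, 6 and 7.

\section{Preliminaries on Quantum Principal Bundles}

We work over $\bC$ and use Sweedler notation. For a subspace $Y$ of a Hopf algebra we write
$Y^+=Y\cap\ker\e$, and we put $\Ad(a)=a_{(2)}\oby S(a_{(1)})a_{(3)}$. The coinvariants of a right
$G$-comodule $\Gamma$ are denoted by $\Gamma^G$.

A \emph{calculus} on an algebra $X$ is a bimodule $\Om^1(X)$ with a derivation
$\exd:X\to\Om^1(X)$ such that $\Om^1(X)=X\exd X$. Its \emph{restriction} to a subalgebra $M$ is
$\Om^1(M)=M\exd M$. The universal calculus $\Om^1_u(X)$ is the kernel of the multiplication
$\mu:X\oby X\to X$, with $\exd_ux=1\oby x-x\oby1$. It maps onto $\Om^1(X)$ by
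\[
\xi=\sum x\oby y\ \longmapsto\ \bar\xi=\sum x\,\exd y,
\]
and we denote the kernel of this map by $\cN$. A calculus on a left or right comodule algebra is
\emph{covariant} if the coaction extends to forms, compatibly with products and with $\exd$.

Let $A$ be a Hopf algebra and $I\subseteq A^+$ a right ideal. Put $\Lambda=A^+/I$, and write $[a]$
for the class of $a-\e(a)1$. The left-covariant calculus attached to $I$ by Woronowicz \cite{Wor} is
\[
\Om^1(A)=A\oby\Lambda,\qquad \exd a=a_{(1)}\oby[a_{(2)}],\qquad
a'(a\oby w)b=a'ab_{(1)}\oby wb_{(2)},
\]
with left coaction $\Delta\oby\id$. It is bicovariant if $I$ is $\Ad$-stable. A Hopf algebra
surjection $\pi:A\to G$ gives a right coaction $(\id\oby\pi)\Delta$ on $A$. If $(\id\oby\pi)\Ad$
descends to $\Lambda$, then $\exd$ is colinear for the tensor product coaction on $A\oby\Lambda$, and
this coaction makes the calculus right $G$-covariant.

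\begin{defn}[\cite{BM,Haj}]
Let $X$ be a right $G$-comodule algebra, let $M=X^G$, and define
\[
\ver:X\oby X\to X\oby G,\qquad x\oby y\mapsto xy_{(0)}\oby y_{(1)}.
\]
The extension $M\subseteq X$ is \emph{Hopf--Galois} if $\ver$ induces a bijection
$X\oby_MX\to X\oby G$. A Hopf--Galois extension with a right-covariant calculus on $X$ is a
\emph{quantum principal bundle} if
\[
\ver(\cN)=X\oby I_G
\]
for an $\Ad$-stable right ideal $I_G\subseteq G^+$, which we call the \emph{fibre ideal}.
\end{defn}

An \emph{associated bundle} is a left $M$-module $(X\oby W)^G$, where $W$ is a right $G$-comodule. A
\emph{framing} is a left $M$-module isomorphism from an associated bundle to $\Om^1(M)$. A
\emph{connection} is a left $X$-linear, $G$-colinear projection $\Pi$ of $\Om^1(X)$ with kernel
$X\Om^1(M)X$. We call it \emph{strong} if
\[
\ker\Pi=X\Om^1(M)=\Om^1(M)X.
\]
This implies strongness both in the convention of \cite{OB} and in that of \cite{Haj}. The
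\emph{covariant derivative} of an associated bundle is the restriction to it of
$(\id-\Pi)\exd\oby\id$.

All our fibres $G$ will be cosemisimple, so that every surjection of $G$-comodules splits. We use this
in two ways. First, if $F$ is a space of coinvariant forms in a right-covariant calculus on $X$, then
splitting the multiplication $X\oby F\to XF$ gives
\begin{equation}\label{coinv}
(XF)^G=MF.
\end{equation}
The second use is the following case of Schneider's theorem \cite{Schn}.

\begin{lem}\label{galois}
Suppose that $G$ is cosemisimple and $\ver$ is surjective. Then $M\subseteq X$ is Hopf--Galois.
Moreover, $\Gamma=\Gamma^GX$ for every right $X$-module $\Gamma$ with a right $G$-coaction satisfying
$\omega x\mapsto\omega_{(0)}x_{(0)}\oby\omega_{(1)}x_{(1)}$.
\end{lem}

\begin{proof}
Give $G$ the right coaction $g\mapsto g_{(2)}\oby S(g_{(1)})$. Then
$\omega_{(0)}\oby\omega_{(1)}\in\Gamma\oby G$ is coinvariant for every $\omega\in\Gamma$. The case
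$\Gamma=X$ shows that $\ver$ is colinear, when $G$ coacts on the first factor of $X\oby X$ alone.
Splitting $\ver$, we get a colinear map $\ell:G\to X\oby X$ with $\ver(\ell(g))=1\oby g$, and hence
with $\mu(\ell(g))=\e(g)1$. By colinearity
\[
\omega_{(0)}\ell(\omega_{(1)})\in\Gamma^G\oby X,
\]
and this tensor multiplies out to $\omega$. Thus $\Gamma=\Gamma^GX$. Taking $\Gamma=X$, we also get
$y_{(0)}\ell(y_{(1)})=1\oby y$ in $X\oby_MX$. So $x\oby g\mapsto x\ell(g)$ is a left inverse of the
surjection $X\oby_MX\to X\oby G$.
\end{proof}

\section{Quantum Spheres and Quantum Projective Spaces}

Fix $N\ge2$ and $q\in(0,1)$. Put $\nu=q-q^{-1}$, and let $c=q^{-1/N}$ be any $N$th root of $q^{-1}$.
Note that $\nu\ne0$ and $c^2q^2\neq1$. The Hopf algebra $A=\bC_q[SU_N]$ is generated by the entries of
a matrix $u=(u^i_j)$, with $\Delta(u^i_j)=\sum_mu^i_m\oby u^m_j$. The relations are, for $i<j$ and
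$k<l$,
\[
u^i_mu^j_m=qu^j_mu^i_m,\quad u^m_ku^m_l=qu^m_lu^m_k,\quad u^i_lu^j_k=u^j_ku^i_l,\quad
u^i_ku^j_l-u^j_lu^i_k=\nu u^i_lu^j_k,
\]
together with the requirement that the quantum determinant be $1$. Inverting the determinant instead
gives $\bC_q[U_N]$. Let $H=\bC_q[U_{N-1}]$, with generating matrix $v=(v^i_j)_{i,j=2}^N$ and quantum
determinant $t$, and put
\[
K=H/(t-1)=\bC_q[SU_{N-1}],\qquad T=\bC[t,t^{-1}]=\bC[U_1]\subseteq H.
\]
We recall from \cite[Chapters 9 and 11]{KS} that $H$, $K$ and $T$ are cosemisimple, that the
corepresentation $v$ and its dual are irreducible, and that $S^2$ multiplies each $u^i_j$ by a scalar.

\subsection{Three Hopf--Galois Extensions}

Let $\alpha:A\to H$ be the Hopf algebra surjection given in block form by
$\alpha(u)=\diag(t^{-1},v)$, and let $\beta:A\to K$ be its composition with the quotient map. Quantum
projective space and the quantum sphere are the left coideal subalgebras
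\[
B=\bC_q[\bC P^{N-1}]=A^H\quad\subseteq\quad P=\bC_q[S^{2N-1}]=A^K.
\]
By \cite{VS}, see also \cite[\S11.6]{KS}, the algebra $P$ is generated by the elements $z_i=u^i_1$
and $z_i^*=S(u^1_i)$. The $H$-coaction sends these to $z_i\oby t^{-1}$ and $z_i^*\oby t$. It therefore
restricts to a $T$-coaction on $P$, with $P^T=B$, and we have $\alpha(P)=T$. (In \cite{OB} this
coaction is defined by a map $\gamma_N:A\to T$, which agrees with $\alpha$ on $P$.) The next result
goes back to Meyer \cite{Mey}.

\begin{lem}\label{three}
The extensions $B\subseteq A$, $B\subseteq P$ and $P\subseteq A$ are Hopf--Galois, with fibres $H$,
$T$ and $K$.
\end{lem}

\begin{proof}
By Lemma \ref{galois} we need only show that the left module map $\ver$ is onto. The algebra map
$\tau:A\to A^{\mathrm{op}}\oby A$, $\tau(a)=S(a_{(1)})\oby a_{(2)}$, satisfies
$\ver(\tau(a))=1\oby\alpha(a)$, and likewise for $\beta$. This settles the first and third cases. For
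the second, $\tau(z_1)=\sum_mz_m^*\oby z_m$ and $\tau(z_1^*)=\sum_mS^2(z_m)\oby z_m^*$ lie in
$P^{\mathrm{op}}\oby P$, and $\ver$ maps their $n$th powers to $1\oby t^{-n}$ and $1\oby t^n$.
\end{proof}

\subsection{Statement of the Theorem}

The standard coquasitriangular form $r$ of $A$ \cite[Chapter 10]{KS} is unital in each variable and
satisfies
\begin{gather}
r(fg\oby h)=r(f\oby h_{(1)})r(g\oby h_{(2)}),\qquad
r(f\oby gh)=r(f_{(1)}\oby h)r(f_{(2)}\oby g),\label{r1}\\
g_{(1)}f_{(1)}\,r(f_{(2)}\oby g_{(2)})=r(f_{(1)}\oby g_{(1)})\,f_{(2)}g_{(2)}.\label{r2}
\end{gather}
Its non-zero values on generators are $r(u^i_i\oby u^j_j)=cq^{\delta_{ij}}$, and
$r(u^j_i\oby u^i_j)=c\nu$ for $i<j$. The \emph{quantum Killing representation} is the linear map
\[
Q:A\to\Mat_N(\bC),\qquad Q(a)_{kl}=\sum\nolimits_mr(u^k_m\oby a_{(1)})\,r(a_{(2)}\oby u^m_l),
\]
and the standard bicovariant calculus is the one attached to $(\ker Q)^+$. Following \cite{OB}, we set
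\[
I=(\ker Q)^++D,\qquad
D=\spn\{u^i_j\mid i,j\ge2,\ i\ne j\}+\spn\{z_iz_i^*\mid i\ge2\}.
\]
In $\Lambda=A^+/I$ we put $e^0=[u^1_1]$, and $e^+_i=[u^{i+1}_1]$, $e^-_i=[u^1_{i+1}]$ for $1\le i<N$.
We write $V_\pm$ for the span of the $e_i^\pm$, and $V=V_++V_-$.

\begin{thm}[\'O Buachalla \cite{OB}]\label{main}
With this notation the following hold.
\begin{enumerate}
\item $I$ is a right ideal, and so defines a quotient $\Om^1(A)=A\oby\Lambda$ of the bicovariant
calculus. The $2N-1$ elements $e^0,e^\pm_i$ are a basis of $\Lambda$.
\item With this calculus and its restriction to $P$, the extensions $B\subseteq A$, $B\subseteq P$ and
$P\subseteq A$ are quantum principal bundles. Their fibre ideals are $\alpha(I)$, $\alpha(I\cap P)$ and
$\beta(I)$, and the calculi on the fibres have dimensions $1$, $1$ and $0$.
\item The cotangent spaces $P^+/(I\cap P)$ and $B^+/(I\cap B)$ are $\Lambda$ and $V$, of the classical
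dimensions $2N-1$ and $2N-2$. There are framings
\[
\Om^1(P)=(A\oby\Lambda)^K,\qquad\Om^1(B)=(A\oby V)^H.
\]
\item $\Om^1(B)$ is the Heckenberger--Kolb calculus, and its two irreducible summands are
$\Om^{(1,0)}=(A\oby V_+)^H$ and $\Om^{(0,1)}=(A\oby V_-)^H$.
\item The left $A$-linear projection of $\Om^1(A)$ which fixes $e^0$ and kills all $e_i^\pm$ is a
strong connection for $B\subseteq A$, and it restricts to a strong connection for $B\subseteq P$. Each
bundle associated to $B\subseteq P$ is also associated to $B\subseteq A$, and its two covariant
derivatives agree.
\end{enumerate}
\end{thm}

The value $q=1$ has to be excluded, since for $\nu=0$ the formula for $Q(u^i_j)$ below gives
$e_i^\pm=0$.

\section{The Quotient Calculus as a First Row and Column}

Define $L,U:A\to\Mat_N(\bC)$ by $L(a)_{kl}=r(u^k_l\oby a)$ and $U(a)_{kl}=r(a\oby u^k_l)$, so that
\[
Q(a)=L(a_{(1)})U(a_{(2)}).
\]
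By (\ref{r1}), the map $U$ is multiplicative and $L$ is anti-multiplicative. Let $E_{ij}$ be the matrix
units and $J_i=1+(q-1)E_{ii}$. The values of $r$ give $L(u^i_i)=U(u^i_i)=cJ_i$ and
\begin{equation}\label{LU}
L(u^i_j)=c\nu E_{ji},\qquad U(u^j_i)=c\nu E_{ij},\qquad L(u^j_i)=U(u^i_j)=0\qquad(i<j).
\end{equation}
Hence $L(a)$ is lower triangular and $U(a)$ is upper triangular, for all $a\in A$. We begin with two
standard identities, the second of which takes place in $\Mat_N(A)$.

\begin{lem}\label{identities}
For $a,b\in A$ we have
\begin{align}
Q(ab)&=L(b_{(1)})\,Q(a)\,U(b_{(2)}),\label{mod}\\
S(a_{(1)})\,Q(a_{(2)})\,a_{(3)}&=u\,Q(a)\,u^{-1}.\label{comod}
\end{align}
\end{lem}

\begin{proof}
The first follows from the multiplicative properties of $L$ and $U$. Taking $f$, and then $g$, to be an
entry of $u$ in (\ref{r2}) gives
\[
a_{(1)}\,u\,L(a_{(2)})=L(a_{(1)})\,u\,a_{(2)},\qquad u\,a_{(1)}U(a_{(2)})=U(a_{(1)})\,a_{(2)}\,u.
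\]
Applying these in turn, we get $a_{(1)}uQ(a_{(2)})=Q(a_{(1)})a_{(2)}u$. Therefore
\[
uQ(a)=S(a_{(1)})a_{(2)}\,u\,Q(a_{(3)})=S(a_{(1)})Q(a_{(2)})a_{(3)}\,u.\qedhere
\]
\end{proof}

Let $C=\spn\{E_{ij}\mid i,j\ge2\}$ be the lower right block. The next lemma lists all the values of $Q$
that we need.

\begin{lem}\label{values}
We have $Q(u^i_i)\in c^2J_i^2+C$, and $Q(u^i_j)=c^2\nu E_{ji}$ for $i\ne j$. For $(i,j)\ne(1,1)$, the
matrix $Q(z_iz_j^*)$ is a non-zero multiple of $E_{ji}$.
\end{lem}

\begin{proof}
Apply (\ref{LU}) to $Q(u^i_j)=\sum_mL(u^i_m)U(u^m_j)$. The terms with $m<\max(i,j)$ vanish, and those
with $m>\max(i,j)$ equal $\delta_{ij}c^2\nu^2E_{mm}$. The remaining term is $c^2J_i^2$ if $i=j$, and
$c^2\nu E_{ji}$ otherwise.

Next apply $U$ to $\sum_mu^1_mS(u^m_j)=\delta_{1j}$, and $L$ to $\sum_mz_m^*u^m_j=\delta_{1j}$. This
gives
\[
cJ_1U(z_j^*)=\delta_{1j},\qquad cJ_jL(z_j^*)+c\nu\sum_{m<j}E_{jm}L(z_m^*)=\delta_{1j}.
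\]
Thus $L(z_1^*)=(cJ_1)^{-1}$. Since $q^{-1}-\nu\sum_{m=2}^{j-1}q^{2-2m}=q^{3-2j}$, induction gives
$L(z_j^*)=-c^{-1}\nu q^{2-2j}E_{j1}$ for $j\ge2$. As $\Delta(z_j^*)=\sum_mS(u^m_j)\oby z_m^*$, identity
(\ref{mod}) now reads
\begin{equation}\label{zz}
Q(z_iz_j^*)=L(z_j^*)\,Q(u^i_1)\,(cJ_1)^{-1},
\end{equation}
and the last claim follows from the first two.
\end{proof}

We can now prove part 1 of the theorem, along with the covariance of the quotient.

\begin{prop}\label{quotient}
The subspace $I$ is a right ideal, and $Q$ induces an isomorphism $\Lambda\cong\Mat_N(\bC)/C$ with
\[
e^0\mapsto(c^2q^2-1)E_{11},\qquad e^+_{i-1}\mapsto c^2\nu E_{1i},\qquad
e^-_{i-1}\mapsto c^2\nu E_{i1}.
\]
The coaction $(\id\oby\alpha)\Ad$ descends to $\Lambda$, so that $\Om^1(A)$ is right covariant for $H$
and for $K$. The element $e^0$ is coinvariant. Each of $V_+$ and $V_-$ is a right $A$-submodule and a
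simple $H$-subcomodule.
\end{prop}

\begin{proof}
By Lemma \ref{values} we have $Q(D)=C$. As $D\subseteq A^+$, this means that $I=A^+\cap Q^{-1}(C)$. So
$\Lambda$ embeds in $\Mat_N(\bC)/C$. The same lemma gives the images of $e^0$ and $e_i^\pm$, and these
form a basis.

If a matrix has zero first row, then it still does after multiplication by a lower triangular matrix on
the left and an upper triangular matrix on the right. The same is true of the first column. Now $C$ is
defined by both conditions, while $V_-$ and $V_+$ are defined modulo $C$ by one each. By (\ref{mod}),
$I$ is a right ideal and $V_\pm$ are submodules.

By (\ref{comod}), the map $Q$ carries $(\id\oby\alpha)\Ad$ to conjugation by $\diag(t^{-1},v)$. This
preserves each of the four blocks, in particular $C$, and fixes $E_{11}$. On the off-diagonal blocks it
is
\[
E_{i1}\mapsto\sum_{k\ge2}E_{k1}\oby v^k_it,\qquad E_{1i}\mapsto\sum_{k\ge2}E_{1k}\oby t^{-1}S(v^i_k).
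\]
These are $v$ and its dual, twisted by a grouplike element, and so they are simple.
\end{proof}

It remains to describe the upper left entry. Let $e=(c^2q^2-1)^{-1}e^0$ be the element of $\Lambda$
corresponding to $E_{11}$. Let $\lambda$ be the character of $H$ with $\lambda(v^i_j)=c^2\delta_{ij}$.
It satisfies $\lambda(t^{-1})=c^{2-2N}=c^2q^2\ne1$.

\begin{cor}\label{corner}
We have $(\lambda\oby\id)\Ad(h)=\lambda(h)1$ for $h\in H$, and
\begin{equation}\label{vertical}
[a]\equiv(\lambda-\e)(\alpha(a))\,e\pmod V\qquad(a\in A).
\end{equation}
Moreover, $[B]=V$ and $[P]=\Lambda$.
\end{cor}

\begin{proof}
By triangularity, $Q_{11}$ is the convolution of the characters $L_{11}$ and $U_{11}$, and so is a
character. By Lemma \ref{values} it agrees with $\lambda\circ\alpha$ on generators, hence everywhere.
This gives (\ref{vertical}). Applying $\alpha$ to the $(1,1)$ entry of (\ref{comod}) gives the first
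claim. For $b\in B$ we have $\alpha(b)=\e(b)1$, and so $[B]\subseteq V$. By Lemma \ref{values}, the
classes of the elements $z_iz_1^*,\,z_1z_i^*\in B$ with $i\ge2$ span $V$. Finally, $[P]$ contains both
$[B]$ and $[z_1]=e^0$.
\end{proof}

\section{The Quantum Principal Bundle Structures}

We first determine the restrictions of $\Om^1(A)$. Let $F\subseteq A\oby\Lambda$ be any left
$A$-subcomodule, and put $F_0=(\e\oby\id)F\subseteq\Lambda$. Then
\begin{equation}\label{hopf}
AF=A\oby F_0.
\end{equation}
Indeed, the two inclusions follow from the identities
$\omega=\omega_{(-1)}\oby(\e\oby\id)\omega_{(0)}$ and
$1\oby(\e\oby\id)\omega=S(\omega_{(-1)})\omega_{(0)}$, which are immediate for $\omega=a\oby w$.

\begin{lem}\label{restrict}
We have $A\exd B=A\oby V$ and $A\exd P=A\oby\Lambda$. Consequently
\[
\Om^1(B)=(A\oby V)^H,\qquad P\exd B=(A\oby V)^K,\qquad\Om^1(P)=(A\oby\Lambda)^K.
\]
\end{lem}

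\begin{proof}
Apply (\ref{hopf}) to $\exd B$ and $\exd P$, for which $F_0$ is $[B]=V$ and $[P]=\Lambda$
respectively. Then take coinvariants, using (\ref{coinv}).
\end{proof}

From now on $(X,G)$ stands for either $(A,H)$ or $(P,T)$. In both cases $\Om^1(X)$ is right
$G$-covariant, by restriction of the $H$-coaction on $\Om^1(A)$. Since $\Lambda=\bC e\oplus V$ as
comodules, with $e$ coinvariant, Lemma \ref{restrict} gives
\begin{equation}\label{split}
\Om^1(X)=(X\oby e)\oplus X\exd B.
\end{equation}
Let $\Pi_X$ be the projection onto the first summand. By (\ref{vertical}), we have
$\Pi_X(x\,\exd y)=(xy_{(0)}\lambda(y_{(1)})-xy)\oby e$, where $y_{(0)}\oby y_{(1)}$ is the
$G$-coaction. Thus
\begin{equation}\label{Piver}
\Pi_X(\bar\xi)=(\id\oby\lambda)(\ver\,\xi)\oby e\qquad(\xi\in\Om^1_u(X)).
\end{equation}
Part 2 of the theorem follows from this formula.

\begin{prop}\label{bundles}
The extension $B\subseteq X$ is a quantum principal bundle. Its fibre ideal is
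$I_G=G^+\cap\ker\lambda$, which has codimension one in $G^+$ and equals $\alpha(I\cap X)$. The extension
$P\subseteq A$ is a quantum principal bundle with fibre ideal $K^+=\beta(I)$.
\end{prop}

\begin{proof}
The extensions are Hopf--Galois by Lemma \ref{three}. The ideal $I_G$ is $\Ad$-stable by Corollary
\ref{corner}, and has codimension one because $\lambda(t)\ne1$. Since $\mu=(\id\oby\e)\ver$, we have
$\ver^{-1}(X\oby G^+)=\Om^1_u(X)$. So (\ref{Piver}) and (\ref{split}) give
\[
\ver^{-1}(X\oby I_G)=\{\xi\in\Om^1_u(X)\mid\bar\xi\in X\exd B\}=\cN+X\exd_uB.
\]
As $\ver$ is surjective and kills $X\exd_uB$, it follows that $\ver(\cN)=X\oby I_G$.

By (\ref{vertical}), an element $x\in X^+$ satisfies $\alpha(x)\in I_G$ exactly when $[x]\in V=[B]$,
that is, when $x\in(I\cap X)+B^+$. Since $\alpha(X^+)=G^+$ and $\alpha(B^+)=0$, we get
$I_G=\alpha(I\cap X)$.

For $P\subseteq A$, the equalities $A\exd P=\Om^1(A)$ and $[P]=\Lambda$ say that
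$\Om^1_u(A)=\cN+A\exd_uP$ and $A^+=I+P^+$. Applying $\ver$ and $\beta$ gives $\ver(\cN)=A\oby K^+$ and
$\beta(I)=K^+$.
\end{proof}

Since $G$ acts on $G^+/I_G$ through $\lambda$, the calculi on the fibres have the relations
$(\exd t)v^i_j=q^{-2/N}v^i_j\exd t$ and $(\exd t)t=q^{2/N-2}t\,\exd t$.

\section{The Framings and the Heckenberger--Kolb Calculus}

Part 3 of the theorem has already been proved, in Corollary \ref{corner} and Lemma \ref{restrict}. The
framings are the same as those of \cite{Maj,OB}. Indeed, the soldering form used there sends $[b]$ to
$S(b_{(1)})\exd b_{(2)}=1\oby[b]$, and so induces the identity map.

We turn to part 4. A non-zero left-covariant calculus $\Om$ on $B$ is \emph{irreducible} if its only
left-covariant sub-bimodules are $0$ and $\Om$. It is \emph{finite-dimensional} if $\Om/B^+\Om$ is. By
\cite[\S7]{HK}, there are exactly two isomorphism classes of calculi on $B$ with these properties, and
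the Heckenberger--Kolb calculus is by definition their direct sum. Part 4 is therefore the following
statement.

\begin{prop}
The calculus $\Om^1(B)$ is the direct sum of $\Om^{(1,0)}$ and $\Om^{(0,1)}$. These are non-isomorphic,
irreducible, finite-dimensional, left-covariant calculi.
\end{prop}

\begin{proof}
By Proposition \ref{quotient} and Lemma \ref{restrict}, we have
$\Om^1(B)=\Om^{(1,0)}\oplus\Om^{(0,1)}$ as $B$-bimodules and left $A$-comodules. So the two components
$\partial$ and $\bar\partial$ of $\exd$ make the summands into left-covariant calculi. Neither is zero,
because $A\Om^1(B)=A\oby V$. If $\phi:\Om^{(1,0)}\to\Om^{(0,1)}$ were an isomorphism of calculi, then
$B\exd B$ would lie in the graph of $\phi$. This is impossible, as $B\exd B$ contains $\Om^{(0,1)}$.

Now let $F$ be a non-zero left $A$-subcomodule of $(A\oby V_\pm)^H$. Since $F$ consists of coinvariant
forms, $AF=A\oby F_0$ is an $H$-subcomodule. Hence $F_0$ is a non-zero $H$-subcomodule of $V_\pm$, and
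$F_0=V_\pm$ by simplicity. By (\ref{coinv}),
\[
BF=(AF)^H=(A\oby V_\pm)^H.
\]
Taking $F$ to be a covariant sub-bimodule proves irreducibility. Taking $F$ to be a finite-dimensional
subcomodule shows that each summand is finitely generated as a left $B$-module, and so is a
finite-dimensional calculus.
\end{proof}

\begin{eg}
By (\ref{zz}), the only non-zero classes $[z_kz_l^*]$ are $[z_kz_1^*]=c^{-2}q^{-1}e^+_{k-1}$ and
$[z_1z_k^*]=-c^{-2}q^{3-2k}e^-_{k-1}$, for $k\ge2$. We substitute these into
$\exd(z_iz_j^*)=\sum_{k,l}u^i_kS(u^l_j)\oby[z_kz_l^*]$, and recover the formulae of \cite{OB}:
\[
\partial(z_iz_j^*)=q^{\frac2N-1}\sum_{k=2}^Nu^i_kz_j^*\oby e^+_{k-1},\qquad
\bar\partial(z_iz_j^*)=-\sum_{k=2}^Nq^{\frac2N+3-2k}z_iS(u^k_j)\oby e^-_{k-1}.
\]
\end{eg}

\section{Connections}

The projection in part 5 of the theorem is $\Pi_A$, and by (\ref{split}) its restriction to
$\Om^1(P)$ is $\Pi_P$. So the next proposition completes the proof of Theorem \ref{main}.

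\begin{prop}
The map $\Pi_X$ is a strong connection for $B\subseteq X$. If $W$ is a $T$-comodule, regarded as an
$H$-comodule through $T\subseteq H$, then $(P\oby W)^T=(A\oby W)^H$, and $\Pi_P$ and $\Pi_A$ induce the
same covariant derivative on this bundle.
\end{prop}

\begin{proof}
Both summands in (\ref{split}) are left $X$-submodules and $G$-subcomodules, so $\Pi_X$ is left linear
and colinear. Its kernel is
\[
\Gamma=X\Om^1(B)=\Om^1(X)\cap(A\oby V).
\]
This is a right $X$-submodule, because $V$ is a right $A$-submodule. Hence $\Gamma=X\Om^1(B)X$, and
$\Pi_X$ is a connection. By (\ref{coinv}) we have $\Gamma^G=\Om^1(B)$, so Lemma \ref{galois} gives
$\Gamma=\Om^1(B)X$. Thus $\Pi_X$ is strong.

Since $t$ maps to $1$ in $K$, the induced $K$-coaction on $W$ is trivial. Therefore
$(A\oby W)^H\subseteq(A\oby W)^K=P\oby W$, which gives $(A\oby W)^H=(P\oby W)^T$. The covariant
derivatives agree because $\Pi_P$ is the restriction of $\Pi_A$.
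\end{proof}

By (\ref{Piver}), the connection form of either bundle sends the class of $g\in G^+$ to
$1\oby\lambda(g)e$. In particular it sends the class of $t^{-1}-1$ to $1\oby e^0$, as in \cite{OB}.

\end{document}
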